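\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newfont{\wncyr}{wncyr10 at 12pt}
\newcommand{\Sha}{\mbox{\wncyr Sh}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tors}{{\mathrm{tors}}}

\newtheorem{proposition}{Proposition}[section]
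\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{Remark}[proposition]{Remark}
\newtheorem{Problem}[proposition]{Problem}

\begin{document}

\title[Computing the order of the Tate--Shafarevich group]
{Computing the order of the Tate--Shafarevich group of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the generalised Riemann hypothesis and Kato's form of the Tamagawa
number conjecture. We show that the order of the Tate--Shafarevich group
of any elliptic curve over $\Q$, given with its Mordell--Weil generators,
can be recovered from the $S$-unit groups of its small division fields.
It follows that this order is computed by quantum circuits of polynomial
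size, and has a certificate that can be checked classically in polynomial
time. The same holds for $L(E,1)/\Omega$, with no generators required.
Previous methods take exponential time.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N$. Descent and the
Cassels--Tate pairing examine the group $\Sha = \Sha(E/\Q)$ one prime at a
time. For a small prime this can be done in practice \cite{SS}, \cite{FN},
but it leaves all the other primes untouched. The general method for
finding the order of $\Sha$ is instead to evaluate the leading term of
$L(E,s)$ at $s=1$ and appeal to the Birch--Swinnerton-Dyer conjecture.
This needs about $\sqrt{N}$ terms of the $L$-series, a number exponential
in the length of the equation for $E$, and it is the main cost in searches
such as \cite{DS}, \cite{Bro}. Rodriguez Villegas \cite{RV} asks how fast
$L(E,1)$ can be computed. He points out that class numbers are more
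accessible because one can calculate with the elements of a class group,
whereas nothing comparable is available for $\Sha$.

We show that, under standard conjectures, the problem for $\Sha$ reduces
in polynomial time to the usual problems of algebraic number theory:
factoring, and computing $S$-units. The reduction uses a table of
polynomial size that depends only on the length of the input. Since
factoring and $S$-units take quantum polynomial time \cite{Shor},
\cite{EHKS}, \cite{BS}, we obtain quantum circuits of polynomial size for
$|\Sha|$. We also obtain short certificates for $|\Sha|$, whose
verification needs neither the table nor a quantum computer. The precise
statements are Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. They
cover all elliptic curves over $\Q$, of any rank. We know of no earlier
algorithm for general $E$, classical or quantum, conditional or not, whose
cost is less than a power of $N$.

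The method never constructs an element of $\Sha$. We work at small primes
$p$ for which $\Sha[p]=0$, and show that the $S$-units of $\Q(E[p])$,
together with rough numerical values of three Artin $L$-functions and
their conjugates, determine $|\Sha|^4$ modulo $p$. The Chinese remainder
theorem then gives $|\Sha|$.

The link is provided by Kato's conjecture \cite{Kato}, \cite{FK},
according to which the reduction mod $p$ of a special $L$-value depends
only on the mod $p$ Galois representation, and is multiplicative in exact
sequences. If $E$ does not have complex multiplication and $p$ is large,
then $E[p]$ is not the reduction of an Artin representation. Nonetheless,
$p$ times its class in the Grothendieck group is a combination of three
monomial representations that are such reductions. The factor $p$ does no
harm, since $p$th roots are unique in characteristic $p$. In
Section~\ref{sec:zeta}, we turn this into a formula for $|\Sha|$ mod $p$.

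In Section~\ref{sec:loc}, we compute the terms in this formula that come
from Galois cohomology. The remaining terms are Stark elements in a
cyclotomic field. Evaluating them numerically, to the precision needed to
recognise an algebraic number, would again take exponential time. However,
the ideals they generate can be read off from the $S$-units. In
Section~\ref{sec:glob}, we show that this ideal and a few significant
digits are enough. The parts are put together in Section~\ref{sec:alg}.

Several of these ideas have predecessors. Recovering an integer from mod
$p$ Galois representations for small $p$ is the strategy of Schoof
\cite{Schoof} and of Couveignes and Edixhoven \cite{CE}. For curves with
complex multiplication, a congruence between $L(E,1)/\Omega$ and a unit in
a division field is central to the work of Coates and Wiles \cite{CW}.
Kedlaya \cite{Ked} computes zeta functions of curves over finite fields
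from quantum computations of class groups. Tate's canonical class has been
computed, for the purpose of testing the Tamagawa number conjecture, by
Debeerst \cite{Deb}. Correcting a generator of an ideal by decoding in the
unit lattice is a technique from cryptanalysis \cite{CDPR}.

Our results have three limitations. They are conditional. We prove that
the tables exist, but do not know how to construct them in polynomial
time. Finally, the fields $\Q(E[p])$ are much too large for present
classical $S$-unit algorithms, and the method has not been implemented.

We write $\omega$ for a N\'eron differential on $E$, $\Omega$ for its least
positive real period, $\Reg$ for the regulator, $c_\ell$ for the Tamagawa
numbers, and $c_\infty$ for the number of components of $E(\R)$. The
number of non-singular points mod $\ell$ is $n_\ell$, and
$a_p = p+1-n_p$ for $p \nmid N$. An asterisk on an $L$-function denotes a
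leading term. Artin $L$-functions are defined using arithmetic Frobenius
elements. By GRH we mean the Riemann hypothesis for Dedekind zeta functions
and Hecke $L$-functions of finite order characters. All identities between
elements of determinant lines are understood up to sign.

\section{Zeta elements}
\label{sec:zeta}

Let $p$ be a prime and $S$ a finite set of places of $\Q$ containing $p$
and $\infty$. Let $G_S$ be the Galois group of the maximal extension
unramified outside $S$. Let $R$ be a finite field of characteristic $p$,
or the valuation ring of a finite extension of $\Q_p$. For a finite free
$R$-module $T$ with continuous action of $G_S$, we put
\[ D(T) = \bigl({\det}_R \, R\Gamma_c(\Z_S,T)\bigr)^{-1}, \]
where $R\Gamma_c$ is cohomology with compact support. The following is
Kato's conjecture \cite{Kato}, in the form given in
\cite[Conjecture~2.3.2]{FK}, restricted to these coefficient rings.

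\begin{conjecture}
\label{conj}
There are bases $z(T)$ of the modules $D(T)$ with the following properties.
\begin{enumerate}
\item[(i)] They are compatible with isomorphisms, and
$z(T) = z(T') \otimes z(T'')$ for each exact sequence
$0 \to T' \to T \to T'' \to 0$.
\item[(ii)] They are compatible with change of coefficient ring
$R \to R'$.
\item[(iii)] If $T$ is a lattice in a $p$-adic realisation of a motive $M$,
then the Tamagawa number conjecture holds for $M$, and $z(T)$ is the
element it associates to $L^*(M,0)$.
\end{enumerate}
\end{conjecture}

We use (iii) only for $h^1(E)(1)$ and for Artin motives. In these cases the
Tamagawa number conjecture is, respectively, the Birch--Swinnerton-Dyer
conjecture (including the finiteness of $\Sha$) and the strong Stark
conjecture. What we need is written out in Propositions~\ref{prop:artin}
and~\ref{prop:ell}.

An element of a number field is in \emph{product form} if it is given as
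$\prod y_i^{e_i}$, with the $y_i$ written in terms of an integral basis and
the $e_i \in \Z$ in binary. We allow two \emph{oracles}. The first factors
integers. The second takes a number field and a finite set of its primes,
and returns a generator for the roots of unity and a fundamental system of
$S$-units, in product form of polynomial length. Each can be implemented
in quantum polynomial time, by \cite{Shor} and \cite[Theorem~1]{BS}.

\begin{theorem}
\label{thm:main}
Assume GRH and Conjecture~\ref{conj}. There are strings ${\mathcal T}_n$,
of length polynomial in $n$, and an algorithm which, given
${\mathcal T}_n$, the two oracles and an input of at most $n$ bits, does
either of the following in expected time polynomial in $n$.
\begin{enumerate}
\item[(i)] From a minimal Weierstrass equation for $E/\Q$ and a basis
$P_1, \ldots, P_r$ for $E(\Q)/E(\Q)_\tors$, it computes $|\Sha(E/\Q)|$.
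\item[(ii)] From the equation alone, it computes the rational number
$L(E,1)/\Omega$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:main}
Under the same hypotheses, both functions in Theorem~\ref{thm:main}
\begin{enumerate}
\item[(i)] are computed, with bounded error, by quantum circuits of
polynomial size;
\item[(ii)] have certificates of polynomial length for their values, which
can be checked in deterministic polynomial time without oracles or tables.
\end{enumerate}
\end{corollary}

We assume GRH and Conjecture~\ref{conj} from now on. Let $V = E[p]$,
$L = \Q(E[p])$ and $G = \Gal(L/\Q) \subset \GL(V)$.

\begin{definition}
\label{def:adm}
A prime $p \ge 7$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $p \nmid N$ and $a_p \not\equiv 0,1 \pmod p$;
\item[(b)] $G$ is $\GL(V)$ or the normaliser of a split Cartan subgroup;
\item[(c)] $p \nmid c_\ell (\ell^2-1)$ for all $\ell \mid N$;
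\item[(d)] $\Sha[p] = 0$.
\end{enumerate}
\end{definition}

We fix an admissible prime $p$. By (a) and (c) we have $E(\Q_\ell)[p]=0$
for all $\ell \mid Np$. Let $S$ consist of $\infty$, the primes dividing
$Np$, and the primes up to $12 \log^2 |\Delta_L|$. By Bach's bound
\cite{Bach}, every subfield of $L$ has trivial $S$-class group. For each
$v \in S$ we choose a place of $L$ above $v$, and write $G_v$ for its
decomposition group. Let $U$ be the group of $S$-units of $L$, and $X$ the
group of degree $0$ divisors supported on the places of $L$ above $S$.

Let $\F = \F_{p^2}$, let $c \in G$ be the scalar $-1$, and put
$\Lambda = \F[G]/(1+c)$. This is a direct factor of $\F[G]$. For a
$\Z[G]$-module $M$, we write $M^-$ for the $(-1)$-eigenspace of $c$ on
$M \otimes \F$. All $\Lambda$-modules will be finite. We regard $V$ as a
$\Lambda$-module by extending scalars.

Tate's canonical class $\tau \in \Ext^2_G(X,U)$ is represented by an exact
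sequence
\begin{equation}
\label{tate}
0 \to U \to \Psi^0 \to \Psi^1 \to X \to 0
\end{equation}
with $\Psi^0$ cohomologically trivial and $\Psi^1$ projective; see
\cite[II, \S 5]{TateStark}. Since $\det c = 1$, the element $c$ fixes the
$p$-power roots of unity in $L$. So on tensoring (\ref{tate}) with $\Z_p$
and taking $(-1)$-eigenspaces, all terms become torsion-free. We may
therefore reduce mod $p$ to obtain an exact sequence
\begin{equation}
\label{model}
0 \to U^- \to A \to B \to X^- \to 0
\end{equation}
with $A$ and $B$ projective over $\Lambda$. We write $\tau^-$ for its
class.

\begin{lemma}
\label{lem:model}
Let (\ref{model}) be any sequence with class $\pm\tau^-$ and with $A$, $B$
projective. Then $A \cong B$. For each $\Lambda$-module $T$ there is an
exact sequence
\begin{equation}
\label{four}
0 \to \Hom_G(T,U^-) \to (T^* \otimes A)_G \to (T^* \otimes B)_G \to
\bigoplus_{v \in S} (T^{G_v})^* \to 0,
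\end{equation}
and there are identifications
\begin{equation}
\label{DT}
\begin{aligned}
D(T) &= \det (T^* \otimes A)_G \otimes \bigl(\det (T^* \otimes B)_G\bigr)^{-1} \\
&= \det \Hom_G(T,U^-) \otimes \textstyle\bigotimes_{v \in S} \det T^{G_v},
\end{aligned}
\end{equation}
the first of which is compatible with exact sequences in $T$.
\end{lemma}

\begin{proof}
The logarithmic embedding shows that $U \otimes \Q \cong X \otimes \Q$. So
$U^-$ and $X^-$ have the same Brauer character, and hence so do $A$ and
$B$. Projective modules are determined by their Brauer characters.

Since $A$ is projective, the norm map identifies $(T^* \otimes A)_G$ with
$\Hom_G(T,A)$, and likewise for $B$. This gives the kernel in
(\ref{four}). The cokernel is $(T^* \otimes X^-)_G$, which is as stated
since $X^- = \bigoplus_v \F[G/G_v]^-$.

It is shown in \cite[Section~3]{BF98} that the complex
$\Psi^\bullet \otimes \Z_p$ is the $\Z_p$-dual of
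$R\Gamma_c(\OO_{L,S},\Z_p)[2]$. Tensoring with $T^*$ over $\Z_p[G]$, we
see that the middle arrow of (\ref{four}) is dual to
$R\Gamma_c(\Z_S,T)[2]$. On cohomology this is given by the natural
isomorphisms
\[ H^1_c(\Z_S,T) = \bigoplus_{v \in S} T^{G_v}, \qquad
H^2_c(\Z_S,T)^* = H^1(G_S,T^*(1)) = \Hom_G(T,U^-), \]
the last being restriction to $L$ followed by Kummer theory. Two choices
of $A \to B$ are related by a homotopy equivalence inducing $\pm 1$ on
$U^-$ and $X^-$, and so also on the outer terms of (\ref{four}). The choice
is therefore immaterial.
\end{proof}

We fix an isomorphism $A \cong B$. By (\ref{DT}) it determines a basis
$t(T)$ of each $D(T)$, and these bases are compatible with exact
sequences. We write
\[ z(T) = \nu(T) \, t(T). \]
By Conjecture~\ref{conj}(i), $\nu$ is a homomorphism from the Grothendieck
group of $\Lambda$-modules to $\F^\times/\{\pm 1\}$.

Let $H_1$, $H_2$ and $H_3$ be a split Cartan subgroup, a non-split Cartan
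subgroup and the centre of $\GL(V)$, chosen with $H_1 \subset G$. Let
$\chi_i : H_i \to \F^\times$ be a character by which $H_i$ acts on a line
in $V \otimes \F$. Each $H_i$ is abelian of order prime to $p$, and
$\chi_i(c) = -1$.

\begin{lemma}
\label{lem:brauer}
If $G = \GL(V)$ then, in the Grothendieck group,
\[ p \, [V] = p \, [\Ind_{H_1}^G \chi_1] + p \, [\Ind_{H_2}^G \chi_2]
 - 2 \, [\Ind_{H_3}^G \chi_3]. \]
If $G$ is the normaliser of $H_1$ then $V \cong \Ind_{H_1}^G \chi_1$.
\end{lemma}

\begin{proof}
We compare Brauer characters. The $H_i$ have indices $p(p+1)$, $p(p-1)$
and $p(p^2-1)$. So at a scalar the identity reduces to
\[ 2p = p^2(p+1) + p^2(p-1) - 2p(p^2-1). \]
A non-scalar element $g$ of order prime to $p$ is conjugate into exactly
one of the $H_i$. It has two conjugates there, each with centraliser
$H_i$, and $\chi_i$ maps them to the two eigenvalues of $g$. So
$\Ind \chi_i$ and $V$ have the same character at $g$, while the other two
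induced characters vanish. The last statement is clear.
\end{proof}

We next describe $z(\Ind_H^G \chi)$, where $(H,\chi)$ is one of these
pairs and $H \subset G$. Let $m = p^2-1$, $K = \Q(\zeta_m)$ and
$\OO = \Z[\zeta_m]$. We fix a prime $\pp \mid p$ of $\OO$, identify
$\OO/\pp = \F$, and lift $\chi$ to a character with values in $\mu_m$.
Since $p \nmid |H|$, we have
\[ D(\Ind \chi) = \det(U \otimes_{\Z[H]} \F) \otimes
\bigl(\det(X \otimes_{\Z[H]} \F)\bigr)^{-1}, \]
where $H$ acts on $\F$ by $\chi$. Choose $u_1, \ldots, u_d \in U$ and
$x_1, \ldots, x_d \in X$ giving bases of these two spaces, and put
\[ b_\chi = (u_1 \wedge \cdots \wedge u_d) \otimes
(x_1 \wedge \cdots \wedge x_d)^{-1}. \]
The same elements give bases when $\F$ is replaced by $\OO_\pp$, and hence
by $K$. For each embedding $j : K \to \C$, the map
$u \mapsto -\sum_w \log|u|_w \cdot w$ induces an isomorphism
$U \otimes_{\Z[H]} \C \cong X \otimes_{\Z[H]} \C$, where now $H$ acts by
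$j\chi$. Let $R_j$ be its determinant in these bases. Finally, let
$X_\chi = X \otimes_{\Z[H]} \OO$, let $U^\chi$ be the submodule of
$U \otimes \OO$ on which $H$ acts by $\chi$, and put
$e = \sum_{h \in H} \chi(h)^{-1} h$. We define a fractional ideal
\begin{equation}
\label{ideal}
\aaa_\chi = \Fitt_\OO \bigl( X_\chi / \textstyle\sum \OO x_i \bigr) \cdot
\Fitt_\OO \bigl( U^\chi / \textstyle\sum \OO \, e u_i \bigr)^{-1}.
\end{equation}
It is prime to $\pp$.

\begin{proposition}
\label{prop:artin}
There is a generator $a_\chi$ of $\aaa_\chi$ such that
\begin{equation}
\label{stark}
j(a_\chi) = L_S^*(0,\overline{j\chi}) / R_j \quad \text{ for all } j.
\end{equation}
Moreover $z(\Ind \chi) = (a_\chi \bmod \pp) \, b_\chi$.
\end{proposition}

\begin{proof}
The first statement is the strong Stark conjecture for $\chi$, with
$\aaa_\chi$ the ideal defined in \cite[II, \S 6]{TateStark}. This is the
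Tamagawa number conjecture for the $\chi$-part of
$h^0(\operatorname{Spec} L)$; see \cite[Section~3]{BF03}. The zeta element
of this motive is the element mapped to the leading term of the
$S$-truncated $L$-function by the $S$-regulator; see
\cite[Section~3]{BKS16}. So over $\OO_\pp$ it is $a_\chi b_\chi$. We reduce
mod $\pp$ using Conjecture~\ref{conj}(ii).
\end{proof}

Now we describe $z(V)$. Let $\Sigma$ be the set of primes in $S$ not
dividing $Np$. For $\ell \in \Sigma$, let $\phi_\ell \in G_\ell$ be the
geometric Frobenius. Evaluating cocycles at $\phi_\ell$ identifies
$E(\Q_\ell)/p$ with $V/(1-\phi_\ell)V$. The map
$P \mapsto \log_\omega(P)/p$ identifies $E(\Q_p)/p$ with $\F_p$. Hence
\[ J := \bigoplus_{v \in S} E(\Q_v)/p
= \F_p \oplus \bigoplus_{\ell \in \Sigma} V/(1-\phi_\ell)V. \]
The Weil pairing gives $V = V^*(1)$, and so
$H^1(G_S,V) = \Hom_G(V,U/U^p)$. Let $\Sel$ be the $p$-Selmer group. By
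Poitou--Tate duality there is an exact sequence
\begin{equation}
\label{PT}
0 \to \Sel \to \Hom_G(V,U/U^p) \to J^* \to \Sel^* \to 0.
\end{equation}
The middle map is given by the local Tate pairings. The last is dual to
localisation, which is injective on $\Sel$ since $L$ has trivial $S$-class
group. For $\ell \in \Sigma$, the sequence
\[ 0 \to V^{G_\ell} \to V \xrightarrow{1 - \phi_\ell} V \to
V/(1-\phi_\ell)V \to 0 \]
identifies the determinants of its outer terms. Combining this with
(\ref{DT}) and (\ref{PT}) gives
\[ D(V) = (\det \Sel)^{\otimes 2} \otimes V^{G_\infty}. \]
The $P_i$ form a basis for $\Sel$. Let $\gamma \in V^{G_\infty}$ be the
point with elliptic logarithm $\Omega/p$, and put
$b_E = (P_1 \wedge \cdots \wedge P_r)^{\otimes 2} \otimes \gamma$.

\begin{proposition}
\label{prop:ell}
We have $z(V) = \kappa \, |\Sha| \, b_E$, where $\kappa$ is the $p$-adic
unit
\[ \kappa = \frac{c_\infty \, n_p}{|E(\Q)_\tors|^2}
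\prod_{\ell \mid N} \frac{c_\ell \, n_\ell}{\ell}. \]
\end{proposition}

\begin{proof}
Let $T = T_pE$. The zeta element of $h^1(E)(1)$ is defined, as in
\cite[Section~3]{Ven}, using the triangle
\[ R\Gamma_c(\Z_S,T) \to R\Gamma_f(\Q,T) \to
\bigoplus_{v \in S} R\Gamma_f(\Q_v,T). \]
Since $p$ is admissible, the local terms are $1 - \phi_\ell : T \to T$ for
$\ell \in \Sigma$, zero for $\ell \mid N$, $T^{G_\infty}$ at infinity, and
$\Z_p Q$ in degree $1$ at $p$, where $\log_\omega(Q) = p$. The middle term
has cohomology $E(\Q) \otimes \Z_p$ in degree $1$ and its dual in
degree~$2$.

By definition, $z(T)$ is $L^*(E,1)/(\Omega \Reg)$ times the product of the
following: the element $(P_1 \wedge \cdots \wedge P_r)^{\otimes 2}$, the
cycle with period $\Omega$, the inverse of the tangent vector dual to
$\omega$, and at each finite prime the trivialisation by the identity of
the complex given by $1$ minus Frobenius. For $\ell \mid Np$ we trivialise
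this last complex by its acyclicity instead, which introduces the Euler
factor $n_\ell/\ell$. The exponential of the tangent vector is $p^{-1}Q$,
so replacing it by $Q$ introduces a factor $p$. By the
Birch--Swinnerton-Dyer formula, the resulting scalar is
\[ p \, \frac{L^*(E,1)}{\Omega \Reg} \prod_{\ell \mid Np}
\frac{n_\ell}{\ell} = \kappa \, |\Sha|. \]
Modulo $p$, the cohomology sequence of the triangle consists of the
isomorphism $\bigoplus V^{G_v} = H^1_c(\Z_S,V)$ and the dual of (\ref{PT}).
So the remaining basis reduces to $b_E$, and we conclude by
Conjecture~\ref{conj}(ii).
\end{proof}

\begin{Remark}
For $r=0$ and $r=1$ this normalisation is the one in Kato's reciprocity
law and in Perrin-Riou's conjecture, respectively. See
\cite[Section~2]{BKS19}.
\end{Remark}

Define $s_E, s_i \in \F^\times$ by $b_E = s_E \, t(V)$ and
$b_{\chi_i} = s_i \, t(\Ind \chi_i)$, and let $a_i \in \F^\times$ be the
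reduction of $a_{\chi_i}$.

\begin{theorem}
\label{thm:formula}
If $G = \GL(V)$ then, in $\F$,
\[ \kappa \, s_E \, |\Sha| = \pm (a_1 s_1)(a_2 s_2)(a_3 s_3)^{-2p}. \]
If $G$ is the normaliser of $H_1$ then
$\kappa \, s_E \, |\Sha| = \pm a_1 s_1$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:artin} and~\ref{prop:ell}, we have
$\nu(\Ind \chi_i) = a_i s_i$ and $\nu(V) = \kappa s_E |\Sha|$. We apply
$\nu$ to Lemma~\ref{lem:brauer}. In the first case we then raise to the
power $p$, and use that $y^{p^2} = y$ for $y \in \F$.
\end{proof}

Two things are needed to evaluate this formula.
\begin{itemize}
\item The numbers $s_E$ and $s_i$, which are found by linear algebra once
(\ref{model}) and (\ref{PT}) are explicit. See Section~\ref{sec:loc}.
\item The Stark elements $a_\chi$. See Section~\ref{sec:glob}.
\end{itemize}

\section{Local computations}
\label{sec:loc}

We say that a computation is \emph{efficient} if it takes expected time
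polynomial in $n$ and $p$, using the oracles. The field $L$ has degree less
than $p^4$, and is obtained by adjoining two points of order $p$. So
standard algorithms \cite{Lenstra} efficiently compute $L$, the action of
$G$ on $V$, rings of integers of subfields, factorisations of ideals, and
decomposition and ramification groups. In particular $\log|\Delta_L|$ and
$|S|$ are polynomially bounded. The second oracle gives $U$.

Working one factor at a time, we can find the valuation of an element in
product form, its unit part modulo a polynomially bounded power of a prime
ideal, and its complex logarithms to polynomially many digits.

\begin{lemma}
\label{lem:basic}
The following can be done efficiently.
\begin{enumerate}
\item[(i)] Write an $S$-unit, given in product form, in terms of the
generators of $U$. In particular, find the action of $G$ on $U$.
\item[(ii)] Given a subfield $k$ with $L/k$ abelian, a prime $\qq$ of $k$
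above $S$, and $a \in k^\times$ in product form over $L$, compute the local
Artin symbol $\rec_\qq(a) \in \Gal(L/k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The exponents are the integer solution of a linear system whose
coefficients are valuations and logarithms. Regulators are bounded below
by an absolute constant \cite{Zim}, so polynomial precision is enough to
find them by rounding. The remaining root of unity is determined by its
argument.

(ii) Let $\mathfrak f$ be the conductor of $L/k$. We write $a$ as a power of
a uniformiser times a $\qq$-unit, and replace the unit by a small element
of $\OO_k$ congruent to it modulo the $\qq$-part of $\qq\mathfrak f$. So we
may assume that $a$ is given explicitly. By the Chinese remainder theorem,
we find a totally positive $y \in k$ with $y/a \equiv 1$ modulo the
$\qq$-part of $\qq\mathfrak f$, and $y \equiv 1$ modulo the rest of
$\mathfrak f$. By the reciprocity law, $\rec_\qq(a)^{-1}$ is the Artin
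symbol of the prime-to-$\qq$ part of the ideal $(y)$. We factor this ideal
and multiply the Frobenius elements.
\end{proof}

\begin{proposition}
\label{prop:tate}
A sequence (\ref{model}) as in Lemma~\ref{lem:model}, and an isomorphism
$A \cong B$, can be computed efficiently.
\end{proposition}

\begin{proof}
By Shapiro's lemma,
\[ \Ext^2_\Lambda(X^-,U^-) = \bigoplus_{v \in S} H^2(G_v,U^-). \]
The summand at $v$ vanishes unless $c \notin G_v$ and $p$ divides $|G_v|$.
Suppose that this is so, and let $w$ be the chosen place above $v$. Let
$\tau_v \in H^2(G_v,U)$ be the pull-back of $\tau$ along the map
$\Z[G/G_v] \to X$ sending $1$ to $w - cw$. The $v$-component of $\tau^-$ is
half the image of $\tau_v$ under the projection $U \to U^-$.

The class $\tau$ is constructed so as to be compatible with the local
fundamental classes \cite[II, \S 5]{TateStark}. So, up to a sign
independent of $v$, the class $\tau_v$ has local invariants $1/|G_v|$ at
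$w$ and $-1/|G_v|$ at $cw$, and is trivial at the other places.

A Sylow $p$-subgroup $C = \langle \sigma \rangle$ of $G_v$ has order $p$.
The restriction of $\tau_v$ to $C$ has invariants $1/p$ and $-1/p$. A class
in $H^2(C,U) = U^C/N_C U$ is determined by its local invariants, because
$L$ has trivial $S$-class group and $H^1$ of the idele class group
vanishes. Therefore this restriction is represented by any $a \in U^C$
whose local Artin symbols for $L/L^C$ are $\sigma$ at $w$, $\sigma^{-1}$ at
$cw$, and trivial at the other places. We find $a$ using
Lemma~\ref{lem:basic} and linear algebra over $\F_p$. The image of $\tau_v$
in $H^2(G_v,U^-)$ is $[G_v:C]^{-1}$ times the corestriction of the class
of $a$.

We now have explicit $2$-cocycles for $\tau^-$. Inducing the bar resolutions
of the $G_v$ gives a projective resolution
$B_2 \to B_1 \to B \to X^- \to 0$ of polynomial dimension. The cocycles
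define a map from the image of $B_2$ to $U^-$, and we take $A$ to be the
push-out of $B_1$ along this map. The complex $A \to B$ has class
$\pm\tau^-$, and so is perfect. Thus $A$ has finite projective dimension.
Since $\Lambda$ is self-injective, $A$ is projective. An isomorphism
$A \cong B$ exists by Lemma~\ref{lem:model}, and can be found in polynomial
time by \cite{CIK}.
\end{proof}

For the sequence (\ref{PT}) we need the local Tate pairing. A general
formula in terms of Hilbert symbols is given in \cite[Section~2]{FN}. Our
hypotheses on $p$ allow a simpler one.

Let $x \in H^1(G_S,V) = \Hom_G(V,U/U^p)$. Let $T_0 \in V$ generate the
kernel of reduction at the chosen place above $p$. The formal group of
$E/\Z_p$ is a Lubin--Tate group for the uniformiser $\pi = p/\alpha$, where
$\alpha$ is the unit root of $Y^2 - a_p Y + p$. So $k = \Q_p(T_0)$ is
totally ramified of degree $p-1$, and the formal parameter $\varpi$ of
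$T_0$ is a uniformiser. Pairing $x$ with $T_0$ gives an $S$-unit $a$ of
$\Q(T_0)$, defined modulo $p$th powers. If $\sigma \in \Gal(k/\Q_p)$ and
$\sigma T_0 = -T_0$ then $\sigma a \equiv a^{-1}$, and so $\ord_\varpi(a)$
is divisible by $p$. We define $\delta(x) \in \F_p$ by writing
\[ a = \varpi^{pi} \, \zeta \, (1 + \delta(x) \varpi + \cdots), \qquad
i \in \Z, \quad \zeta \in \mu_{p-1}. \]
This is the logarithmic derivative used in \cite{CW}.

\begin{lemma}
\label{lem:local}
Up to sign, the local pairing of $x$ with $1 \in \F_p = E(\Q_p)/p$ is
$\delta(x)$. Up to a sign independent of $\ell \in \Sigma$, its pairing
with $y \in V/(1-\phi_\ell)V$ is $\ord_w x(y)$, where $w$ is the chosen
place above $\ell$.
\end{lemma}

\begin{proof}
The second statement is the usual formula for the pairing with an
unramified class. For the first, let $Q$ be the point of the formal group
with $\log_\omega(Q) = p$, and let $pQ' = Q$ in the formal group. Restricting
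to $k$ multiplies the pairing by $p-1 \equiv -1$. Over $k$ the Kummer class
of $Q$ takes values in $\F_p T_0$, and so the pairing is $\pm h$, where
$\rec(a) Q' - Q' = h T_0$.

We may take $a = g(\varpi)$ with $g \in \Z_p[[Y]]^\times$. Since
$[\pi]([\alpha]Q') = Q$, the explicit reciprocity law \cite{Wiles} gives
\[ \alpha h \equiv \pm \frac{1}{\pi} \Tr_{k/\Q_p} \left(
\frac{\log_\omega(Q)}{\log_\omega'(\varpi)} \cdot
\frac{g'(\varpi)}{g(\varpi)} \right) \pmod p. \]
Here $\log_\omega'(\varpi) \equiv 1$ and
$g'(\varpi)/g(\varpi) \equiv \delta(x)$ modulo $\varpi$. The right-hand side
is therefore $\pm \alpha (p-1) \delta(x)$.
\end{proof}

\begin{proposition}
\label{prop:s}
For a prime $p \ge 7$ satisfying {\rm (a), (b)} and {\rm (c)} of
Definition~\ref{def:adm}, the group $\Sel$ can be computed efficiently. If
$p$ is admissible then so can $s_E$ and the $s_i$.
\end{proposition}

\begin{proof}
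We have $H^1(\Gal(L/\Q(T_0)),\mu_p) = 0$. This is clear if $p \nmid |G|$.
Otherwise the group consists of the matrices
$\left(\begin{smallmatrix} 1 & * \\ 0 & d \end{smallmatrix}\right)$, and the
claim holds because its diagonal part acts on the unipotent part by
$d^{-1}$, and on $\mu_p$ by $d$. So we may take for $a$ any $S$-unit of
$\Q(T_0)$ with image $x(T_0)$ in $U/U^p$. It is found by linear algebra,
and then $\delta(x)$ is read off. Lemma~\ref{lem:local} now gives the middle
map of (\ref{PT}), and hence its kernel $\Sel$. This does not use (d).

The class of $P_i$ is $y \mapsto f_y(P_i)^{\pm 1}$, where $f_y \in L(E)$ has
divisor $p(y) - p(0)$ and leading coefficient $1$ at $0$; compare
\cite{SS}. To write it in terms of $U/U^p$, we apply
Lemma~\ref{lem:basic}(i) with $S$ temporarily enlarged so that the
$f_y(P_i)$ are $S$-units. The image of $P_i$ in $J$ is found by computing a
$p$-adic logarithm, and dividing by $p$ over finite fields. The point
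$\gamma$ is identified numerically.

It remains to fix the relative sign of the two formulae in
Lemma~\ref{lem:local}. We choose it so that (\ref{PT}) is a complex. If
both signs have this property, then either $\delta = 0$ or $\Sel$ maps to
zero in $E(\Q_p)/p$, and the choice only affects the sign of $b_E$.

With Proposition~\ref{prop:tate}, all the maps defining $b_E$, $b_{\chi_i}$
and $t$ are now explicit matrices of polynomial size.
\end{proof}

\section{Global computations}
\label{sec:glob}

Let $(H,\chi)$ be one of the pairs in Section~\ref{sec:zeta}, and put
$k = L^H$. Since we know $U$ and $X$ as $\Z[H]$-modules, the ideal
$\aaa_\chi$ in (\ref{ideal}) can be computed efficiently. We first show that
$a_\chi$ can be approximated to low precision.

\begin{lemma}
\label{lem:approx}
For each embedding $j$, the number $j(a_\chi)^4$ can be computed with
relative error $\varepsilon$ in expected time polynomial in $n$, $p$ and
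$1/\varepsilon$, using the oracles.
\end{lemma}

\begin{proof}
We write $\chi$ for $j\chi$, viewed as a non-trivial Hecke character of $k$.
The Euler factors at $S$ are explicit. By the functional equation,
$L^*(0,\overline{\chi})$ is the product of $L(1,\chi)$, a root number, and an
elementary factor depending on the conductor of $\chi$ and the discriminant
and signature of $k$. By \cite[Theorem~5.15]{IK} and partial summation, GRH
gives
\[ \log L(1,\chi) = - \sum_{N\qq \le y} \log \Bigl( 1 -
\frac{\chi(\qq)}{N\qq} \Bigr) + O \Bigl(
\frac{(\log|\Delta_L| + [L:\Q]) \log^2 y}{\sqrt y} \Bigr). \]
So a polynomial number of Euler factors is enough.

Next we compute the fourth power of the root number $W(\chi) = W(\rho)$,
where $\rho = \Ind_H^G \chi$. We use the properties of local root numbers
in \cite{TateLocal}. The factor $W_\infty(\rho)$ is a power of $i$. Let
$\theta$ be the complex lift of $\det : G \to \F_p^\times$, which is
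unramified outside $p$ and $\infty$. The character
$\chi^{-1}\theta|_H$ is the other eigencharacter of $H$ on $V$, and is
conjugate to $\chi$ under the normaliser of $H$. Hence
$\rho \cong \overline{\rho} \otimes \theta$. For $\ell \ne p$, let $f_\ell$
be the conductor exponent of $\rho$. Then
\[ W_\ell(\rho) W_\ell(\overline{\rho}) = \pm 1 \quad \text{ and } \quad
W_\ell(\rho) = \theta(\ell)^{f_\ell} W_\ell(\overline{\rho}), \]
so that $W_\ell(\rho)^4 = \theta(\ell)^{2 f_\ell}$.

Up to a fourth root of unity, $W_p(\rho)$ is the product of the
$W_\qq(\chi)$ for $\qq \mid p$. Since $E$ is ordinary at $p$, the inertia
groups in $G$ have order dividing $p(p-1)$. So $\chi$ has order dividing
$p-1$ on the units at $\qq$, and factors there through the norm from the
residue field to $\F_p$. By the Hasse--Davenport relation, $W_\qq(\chi)$ is,
up to sign, a value of the local character times a power of a normalised
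Gauss sum over $\F_p$. The values of the local character are given by
Lemma~\ref{lem:basic}(ii).

It remains to evaluate $R_j$ in (\ref{stark}). The above shows that
$\log|L_S^*(0,\overline{j\chi})|$ is polynomially bounded in absolute
value. So is $\log N\aaa_\chi$, and therefore so is $\sum_j \log|R_j|$. Each
$\log|R_j|$ is polynomially bounded above, and hence also below. So it is
enough to compute the matrix entries to polynomially many digits.
\end{proof}

This leaves the following problem, in which $E$ no longer appears.

\begin{Problem}
\label{prob}
Given the ideal generated by an unknown $a \in K^\times$, and
approximations to the $|j(a)|$ with relative error $m^{-3}$, find $a$ up to
a root of unity.
\end{Problem}

Let $g = [K:\Q]/2 - 1$. Let $\Log : K^\times \to \R^{g+1}$ be the map with
coordinates $\log|j(\,\cdot\,)|$, one for each pair of conjugate embeddings.
Then $\Gamma = \Log(\OO^\times)$ is a lattice of rank $g$. We write
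$\Gamma^*$ for the dual lattice in its span.

\begin{definition}
A \emph{table} for $p$ consists of fundamental units
$\epsilon_1, \ldots, \epsilon_g$ of $K$ in product form, together with
linearly independent vectors $w_1, \ldots, w_g \in \Gamma^*$ of length at
most $3g$. The vectors are recorded by the integers
$\langle w_i, \Log \epsilon_l \rangle$.
\end{definition}

\begin{lemma}
\label{lem:table}
A unit $\epsilon$ with $\| \Log \epsilon \| < 1/3$ is a root of unity. For
each $p$ there is a table of length polynomial in $p$.
\end{lemma}

\begin{proof}
The conjugates of $\epsilon \overline{\epsilon}$ are the numbers
$|j(\epsilon)|^2$, which lie between $0$ and $e^{2/3} < 2$. So the algebraic
integer $\epsilon \overline{\epsilon} - 1$ has all its conjugates less than
$1$ in absolute value, and is zero. Kronecker's theorem gives the first
statement.

Banaszczyk's transference theorem \cite{Ban} says that the first minimum of
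$\Gamma$ times the last minimum of $\Gamma^*$ is at most $g$. So suitable
$w_i$ exist. We take for the $\epsilon_l$ the units returned by the oracle.
The integers to be recorded are bounded by $3g \|\Log \epsilon_l\|$, and so
have polynomially many digits.
\end{proof}

\begin{proposition}
\label{prop:a}
Given a table for $p$, Problem~\ref{prob} can be solved in expected
polynomial time using the oracles, and $a_\chi^4 \bmod \pp$ can be computed
efficiently.
\end{proposition}

\begin{proof}
We factor the ideal $(a)$ and call the second oracle for $K$ and its prime
factors. Linear algebra on valuations then gives some generator $a_0$, in
product form. Write
$\Log(a/a_0) = \sum_l k_l \Log \epsilon_l$ with $k_l \in \Z$. We know
$\Log a$ with an error of length less than $1/(10g)$, and can compute
$\Log a_0$ and the $w_i$ to polynomially many digits. So we know each of
the integers
\[ \langle w_i, \Log(a/a_0) \rangle
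= \sum_l k_l \langle w_i, \Log \epsilon_l \rangle \]
with an error less than $1/2$. We round, and solve for the $k_l$. Then
$a' = a_0 \prod \epsilon_l^{k_l}$ is equal to $\zeta a$ for some
$\zeta \in \mu_m$.

For $a = a_\chi$ the approximations are supplied by Lemma~\ref{lem:approx}.
Comparing the arguments of $j(a')^4$ and $j(a_\chi)^4$ at one embedding
determines $\zeta^4$. Finally we reduce $\zeta^{-4} (a')^4$ modulo $\pp$.
\end{proof}

\section{The algorithm}
\label{sec:alg}

\begin{lemma}
\label{lem:primes}
There are absolute constants $C_1$, $C_2$ such that, for each input of at
most $n$ bits as in Theorem~\ref{thm:main}(i), we have
$\log |\Sha| \le C_1 n^2$, and the product of the admissible primes
$p \le C_2 n^3$ exceeds $\exp(4 C_1 n^2)$.
\end{lemma}

\begin{proof}
By the functional equation and Cauchy's estimate, $|L^*(E,1)| \le N^{O(1)}$.
We also have $\Omega \ge e^{-O(n)}$. The Szpiro ratio is $O(n)$, so by
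\cite{HS} every non-torsion point has canonical height at least
$e^{-O(n)}$. Since $r \le n$, Minkowski's theorem gives
$\Reg \ge e^{-O(n^2)}$. The bound for $|\Sha|$ follows from the
Birch--Swinnerton-Dyer formula.

Consider the primes $p \le y$ that split completely in $\Q(E[3])$. This field
has degree at most $48$, and the logarithm of its discriminant is $O(n)$. By
the effective Chebotarev theorem \cite[Th\'eor\`eme~4]{Serre}, their number
is at least
\[ \tfrac{1}{48} \operatorname{Li}(y) - O \bigl( \sqrt{y} \, (n + \log y) \bigr). \]
If such a prime is at least $7$ and does not divide $N$, then
$a_p \equiv 2 \pmod 3$, and Hasse's bound gives condition (a). If $E$ does
not have complex multiplication, then by \cite[Th\'eor\`eme~22]{Serre}
condition (b) holds once $p$ exceeds a constant times
$(\log N)(\log\log 2N)^3$. If $E$ has complex multiplication, then (a)
implies that $p$ splits in the quadratic field. The inertia groups at the
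two primes above $p$ generate the split Cartan subgroup, and so (b) holds.
There are $O(n^2)$ primes that divide $N$ or fail (c) or (d). Taking
$y = C_2 n^3$ with $C_2$ large leaves more than $4 C_1 n^2$ admissible
primes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let ${\mathcal T}_n$ consist of a table for each prime $7 \le p \le C_2 n^3$.
By Lemma~\ref{lem:table} it may be taken of polynomial length.

(i) We factor the discriminant and compute $N$, the $c_\ell$ and
$E(\Q)_\tors$. For each $p \le C_2 n^3$ we test conditions (a), (b) and (c).
If they hold, then (d) is equivalent to $\dim \Sel = r$, which we test by
Proposition~\ref{prop:s}. For each admissible $p$,
Propositions~\ref{prop:s} and~\ref{prop:a} give $s_E$, the $s_i$ and the
$a_i^4$. Theorem~\ref{thm:formula} then gives $|\Sha|^4$ modulo $p$. By
Lemma~\ref{lem:primes} these residues determine the integer $|\Sha|^4$, and
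we take its positive fourth root.

(ii) We compute $\Sel$ for each $7 \le p \le C_2 n^3$ satisfying (a), (b)
and (c). If $E$ has rank $0$ then one of these groups is trivial, by
Lemma~\ref{lem:primes}. The converse is clear. So if none is trivial, we
return $0$. Otherwise we apply (i) with $r=0$, and return
$c_\infty |\Sha| \prod c_\ell / |E(\Q)_\tors|^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) We replace the oracles by the algorithms of \cite{Shor} and \cite{BS},
and build ${\mathcal T}_n$ into the circuit for inputs of length $n$.

(ii) The certificate contains the random choices and the factorisations
used by the algorithm, the generators for the $S$-unit groups of the fields
$L$, and the elements $a_\chi$ themselves. The last of these have polynomial
length, since $\aaa_\chi$ does and the $\log|j(a_\chi)|$ are polynomially
bounded.

Factorisations can be checked in polynomial time, and with them the claim
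that given elements are $S$-units. The roots of unity can be computed
directly. Since the $S$-class number is $1$, the class number formula and a
short Euler product \cite{Bach95} give the true $S$-regulator to within ten
per cent. This decides whether the given units generate the whole group.

For a claimed value $a'$ of $a_\chi$, we check that it generates
$\aaa_\chi$, and that each $j(a')^4$ agrees with the approximation in
Lemma~\ref{lem:approx} for $\varepsilon = m^{-3}$. Then $a'/a_\chi$ is a root
of unity by Lemma~\ref{lem:table}. Its fourth power is within $O(m^{-3})$ of
$1$, and so equals $1$. Thus Proposition~\ref{prop:a}, the only step that
used the tables, can be omitted.
\end{proof}

\begin{Remark}
The table for $p$ depends only on the field $\Q(\zeta_{p^2-1})$. A quantum
polynomial time construction of these tables would make the circuits in
Corollary~\ref{cor:main} uniform. For cyclotomic fields of prime power
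conductor, short vectors dual to the cyclotomic units are exhibited in
\cite{CDPR}. Passing from these to the full unit group requires control of
the class number of the real subfield, and no adequate bound is known.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Bach} E. Bach, Explicit bounds for primality testing and related
problems, \emph{Math. Comp.} 55 (1990), 355--380.

\bibitem{Bach95} E. Bach, Improved approximations for Euler products,
\emph{Number theory (Halifax, 1994)}, CMS Conf. Proc. 15 (1995), 13--28.

\bibitem{Ban} W. Banaszczyk, New bounds in some transference theorems in the
geometry of numbers, \emph{Math. Ann.} 296 (1993), 625--635.

\bibitem{BS} J.-F. Biasse and F. Song, An efficient quantum algorithm for
computing $S$-units and its applications, arXiv:2510.02280. (Full version of
their paper in SODA 2016.)

\bibitem{Bro} D. Broadhurst, Large Tate--Shafarevich orders from good $abc$
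triples, arXiv:2111.07794.

\bibitem{BF98} D. Burns and M. Flach, On Galois structure invariants
associated to Tate motives, \emph{Amer. J. Math.} 120 (1998), 1343--1397.

\bibitem{BF03} D. Burns and M. Flach, Tamagawa numbers for motives with
(noncommutative) coefficients, II, \emph{Amer. J. Math.} 125 (2003),
475--512.

\bibitem{BKS16} D. Burns, M. Kurihara and T. Sano, On zeta elements for
${\mathbb G}_m$, \emph{Doc. Math.} 21 (2016), 555--626.

\bibitem{BKS19} D. Burns, M. Kurihara and T. Sano, On derivatives of Kato's
Euler system for elliptic curves, arXiv:1910.07404.

\bibitem{CIK} A. Chistov, G. Ivanyos and M. Karpinski, Polynomial time
algorithms for modules over finite dimensional algebras, \emph{ISSAC 1997},
68--74.

\bibitem{CW} J. Coates and A. Wiles, On the conjecture of Birch and
Swinnerton-Dyer, \emph{Invent. Math.} 39 (1977), 223--251.

\bibitem{CE} J.-M. Couveignes and B. Edixhoven (eds.), \emph{Computational
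aspects of modular forms and Galois representations}, Ann. of Math. Studies
176, Princeton, 2011.

\bibitem{CDPR} R. Cramer, L. Ducas, C. Peikert and O. Regev, Recovering short
generators of principal ideals in cyclotomic rings, \emph{Eurocrypt 2016},
Part II, 559--585.

\bibitem{DS} A. D\c{a}browski and L. Szymaszkiewicz, Elliptic curves with
exceptionally large analytic order of the Tate--Shafarevich groups,
arXiv:2103.11001.

\bibitem{Deb} R. Debeerst, \emph{Algorithms for Tamagawa number conjectures},
PhD thesis, Kassel, 2011.

\bibitem{EHKS} K. Eisentr\"ager, S. Hallgren, A. Kitaev and F. Song, A quantum
algorithm for computing the unit group of an arbitrary degree number field,
\emph{STOC 2014}, 293--302.

\bibitem{FN} T. Fisher and R. Newton, Computing the Cassels--Tate pairing on
the 3-Selmer group of an elliptic curve, \emph{Int. J. Number Theory} 10
(2014), 1881--1907.

\bibitem{FK} T. Fukaya and K. Kato, A formulation of conjectures on $p$-adic
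zeta functions in noncommutative Iwasawa theory, Amer. Math. Soc. Transl.
Ser. 2, 219 (2006), 1--85.

\bibitem{HS} M. Hindry and J. H. Silverman, The canonical height and integral
points on elliptic curves, \emph{Invent. Math.} 93 (1988), 419--450.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer.
Math. Soc., 2004.

\bibitem{Kato} K. Kato, Lectures on the approach to Iwasawa theory for
Hasse--Weil $L$-functions via $B_{\mathrm{dR}}$, I, Lecture Notes in Math.
1553, Springer, 1993, 50--163.

\bibitem{Ked} K. S. Kedlaya, Quantum computation of zeta functions of curves,
\emph{Comput. Complexity} 15 (2006), 1--19.

\bibitem{Lenstra} H. W. Lenstra, Jr., Algorithms in algebraic number theory,
\emph{Bull. Amer. Math. Soc.} 26 (1992), 211--244.

\bibitem{RV} F. Rodriguez Villegas, Computing central values of
$L$-functions, arXiv:math/0612667.

\bibitem{SS} E. F. Schaefer and M. Stoll, How to do a $p$-descent on an
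elliptic curve, \emph{Trans. Amer. Math. Soc.} 356 (2004), 1209--1231.

\bibitem{Schoof} R. Schoof, Elliptic curves over finite fields and the
computation of square roots mod $p$, \emph{Math. Comp.} 44 (1985), 483--494.

\bibitem{Serre} J.-P. Serre, Quelques applications du th\'eor\`eme de
densit\'e de Chebotarev, \emph{Publ. Math. IH\'ES} 54 (1981), 123--201.

\bibitem{Shor} P. W. Shor, Polynomial-time algorithms for prime factorization
and discrete logarithms on a quantum computer, \emph{SIAM J. Comput.} 26
(1997), 1484--1509.

\bibitem{TateLocal} J. Tate, Local constants, \emph{Algebraic number fields
(Durham, 1975)}, Academic Press, 1977, 89--131.

\bibitem{TateStark} J. Tate, \emph{Les conjectures de Stark sur les fonctions
$L$ d'Artin en $s=0$}, Progr. Math. 47, Birkh\"auser, 1984.

\bibitem{Ven} O. Venjakob, From the Birch and Swinnerton-Dyer conjecture over
the equivariant Tamagawa number conjecture to non-commutative Iwasawa
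theory: a survey, arXiv:math/0507275.

\bibitem{Wiles} A. Wiles, Higher explicit reciprocity laws, \emph{Ann. of
Math.} 107 (1978), 235--254.

\bibitem{Zim} R. Zimmert, Ideale kleiner Norm in Idealklassen und eine
Regulatorabsch\"atzung, \emph{Invent. Math.} 62 (1981), 367--380.

\end{thebibliography}

\end{document}
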